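\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\T{{\bf T}}
\def\la{\longrightarrow}
\def\wh{\widehat}
\def\crk{\mathrm{crk}}
\def\Kos{\mathrm{Kos}}
\def\efin{e_{\mathrm{fin}}}
\def\eab{e_{\mathrm{ab}}}
\def\ecup{e_{\mathrm{cup}}}
\def\ecent{e_{\mathrm{cent}}}
\def\pf{\noindent{\bf Proof:} }

\begin{document}

\title{Three-cocycles and non-central covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every class in $H^3(G,\Q/\Z)$, with $G$ a finite abelian group, becomes trivial on some finite
extension of $G$. B.~Deng proved that the smallest such extension may be taken to be central when
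$G$ has rank at most three, and asked whether this is true in general. We show that it is false in
rank four, at every prime and by an unbounded factor. The smallest extensions in our examples,
whose order is computed exactly, cannot be obtained by writing the class as a cup product, even
with twisted coefficients. In higher rank, the order of the smallest central kernel can be nearly
the cube of that of the smallest kernel. The latter is always bounded by the fifth power of the
least index of a subgroup on which the class vanishes.
\end{abstract}

\addtocounter{section}{-1}
\section{Introduction}

Let $G$ be a finite group, acting trivially on $\T=\Q/\Z$. An extension of finite groups
\[ 1 \la K \la E \stackrel{\rho}{\la} G \la 1 \]
will be called a cover of $G$, and will be said to kill a cohomology class $\alpha$ of $G$ if
$\rho^*\alpha=0$. In degree two it is easy to find the smallest cover which does so. A class
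$\alpha\in H^2(G,\T)$ of order $m$ comes from $H^2(G,\Z/m)$, and is therefore killed by a central
extension of $G$ by $\Z/m$. Conversely, a class killed by $E$ is the transgression of a character
of $K$, so that its order divides $|K|$. Nothing is gained in this degree by allowing $K$ to be
non-central.

\medskip
The same problem for a class $\alpha\in H^3(G,\T)$ is more delicate. That some cover kills
$\alpha$ goes back to V.~Jones \cite{jones}. Such covers were later used by Wang, Wen and Witten
\cite{www} to remove the anomaly $\alpha$ of a symmetry group $G$, and to construct gapped
boundaries with gauge group $K$. Tachikawa \cite{tach} obtains them by writing
\begin{equation}
\label{cup}
\alpha=\lambda\cup f,\qquad \lambda\in H^1(G,\wh K),\quad f\in H^2(G,K)
\end{equation}
for a large $G$-module $K$ with dual $\wh K$, and by taking for $E$ the extension defined by $f$.
Wang and You have asked for the smallest cover, and Vandermeulen for the smallest module $K$ in
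(\ref{cup}). We refer to \cite{deng} \S 1.1 for these questions and their history.

\medskip
For an abelian group $G$, the strongest results are those of B.~Deng \cite{deng}. Let
$\efin(\alpha)$, $\eab(\alpha)$ and $\ecent(\alpha)$ be the least order of the kernel of a cover
which kills $\alpha$, this kernel being respectively arbitrary, abelian or central. These numbers
are at least equal to the least index $\crk(\alpha)$ of a subgroup on which $\alpha$ vanishes.
Deng shows that $\ecent(\alpha)$ is the least order of a trivial $G$-module $K$ in (\ref{cup}),
which he calls the Koszul index $\Kos(\alpha)$. He then proves that
\begin{equation}
\label{question}
\efin(\alpha)=\Kos(\alpha)
\end{equation}
when the Sylow subgroups of $G$ have rank at most three, and also when $\Lambda^3G$ has square-free
exponent. He asks (\cite{deng} \S 13, question 1) whether (\ref{question}) holds for every class
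on every finite abelian group. If so, central covers would suffice in degree three as they do in
degree two.

\medskip
We will see that the answer is negative as soon as the rank is four. For every prime $p$, every
$n\geq 1$ and suitable large $N$, we construct a class $\alpha$ on $(\Z/p^N)^3\times\Z/p^n$ for
which
\[ \crk(\alpha)=p^{N+n},\qquad \efin(\alpha)=\eab(\alpha)=p^{N+n+2},\qquad
\Kos(\alpha)=p^{N+2n+1} \]
(theorems \ref{th:four} and \ref{th:twisted}). The ratio of the two sides of (\ref{question}) is
thus unbounded. Moreover, no $G$-module of order less than $\Kos(\alpha)$ satisfies (\ref{cup}) in
these examples, so that the problem of the smallest cover and that of the smallest module have
different answers. When the rank is allowed to grow, the discrepancy becomes much larger: for
every $\varepsilon>0$ there are non-zero classes with
$\Kos(\alpha)\geq\eab(\alpha)^{3-\varepsilon}$ (theorem \ref{th:cube}).

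\medskip
All these examples rest on one observation. The class $\alpha$ is a cup product with the
projection $G\to G/H$ if and only if it vanishes on $H$, and its alternating trilinear map is
killed by $m$ on the subgroup $m^{-1}H$, for every $m$ (proposition \ref{pr:crit}). In order to
satisfy the second condition one must in general extract roots of the characters which define $H$.
These roots need not exist in $\wh G$, but they exist on a slightly larger abelian group $G'$, and
a central cover of $G'$ is then a non-central cover of $G$. Applied to an arbitrary class, the same
construction yields the bound $\efin(\alpha)\leq\crk(\alpha)^5$, whatever the rank and the
exponent of $G$ (theorem \ref{th:five}).

\medskip
We do not obtain a formula for $\efin(\alpha)$ valid for all classes. We also leave open whether
$\efin$ and $\eab$ can differ, whether (\ref{question}) holds on all the groups $(\Z/m)^r$, and
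whether the exponent $3$ above is the largest possible.

\section{Covers and cup products}

From now on $G$ is a finite abelian group, written additively, and $\alpha$ is a class in
$H^3(G,\T)$. All cochains are normalized. For a finite $G$-module $M$ we set
$\wh M=\mathrm{Hom}(M,\T)$.

\begin{definition}
The number $\ecup(\alpha)$ is the least order of a $G$-module $M$ such that $\alpha=\lambda\cup f$
for some $\lambda\in H^1(G,M)$ and $f\in H^2(G,\wh M)$. The Koszul index $\Kos(\alpha)$ is the
least order of such a module on which $G$ acts trivially.
\end{definition}

In the second case $\lambda$ is a homomorphism, and $M$ may be replaced by its image. Thus
$\Kos(\alpha)$ is, as in \cite{deng}, the least index of a subgroup $H$ such that
$\alpha=\pi\cup f$, where $\pi:G\to Q=G/H$ is the projection and $f\in H^2(G,\wh Q)$. Since an
extension by a module kills the class $f$ which defines it, we have
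\begin{equation}
\label{chain}
\efin(\alpha)\leq\eab(\alpha)\leq\ecup(\alpha)\leq\Kos(\alpha).
\end{equation}
We will quote two results from \cite{deng}. The first is theorem A\,(i) there, and serves only to
interpret our statements about $\Kos(\alpha)$ in terms of central covers. The second is theorem 3.6
there, and is needed only for the lower bound on $\efin(\alpha)$ in theorem \ref{th:twisted}.

\begin{theorem}[Deng]
\label{th:deng}
i) One has $\ecent(\alpha)=\Kos(\alpha)$.

ii) Let $\omega$ be a cocycle representing $\alpha$, let $\rho:E\to G$ be a cover with kernel $K$,
and let $\tau$ be a $2$-cochain on $E$ with $\delta\tau=\rho^*\omega$. Then $G$ permutes the simple
factors of the complex group algebra of $K$ twisted by the cocycle $-\tau|_K$. This action
preserves their dimensions, and $\alpha$ vanishes on the stabilizer of each of them.
\end{theorem}

\begin{proposition}
\label{pr:dicho}
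If $G$ is a $p$-group, then $\efin(\alpha)\geq\min\{\ecup(\alpha),\,p^2\,\crk(\alpha)\}$.
\end{proposition}

\pf Let $E$, $K$ and $\tau$ be as in theorem \ref{th:deng}. After replacing $E$ by a Sylow
subgroup, we may assume that it is a $p$-group. Suppose first that $\tau|_K$ is not a coboundary.
The simple modules over the twisted group algebra then have dimension a power of $p$ other than
$1$. Each simple factor therefore has dimension at least $p^2$, and its orbit has at least
$\crk(\alpha)$ elements. Hence $|K|\geq p^2\,\crk(\alpha)$.

When $\tau|_K$ is a coboundary, we repeat the computation made for an abelian kernel in
\cite{deng} lemma 2.6. We may assume that $\tau|_K=0$. Choose a section $s$ of $\rho$ with
$s(0)=1$, and set $c(ks(g))=\tau(k,s(g))$. The relation $\delta\tau(k,k',s(g))=0$ gives
$\tau(k,y)=c(ky)-c(y)$ for $k\in K$ and $y\in E$. Replacing $\tau$ by $\tau+\delta c$, we may thus
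assume that $\tau$ vanishes on $K\times E$. Since $\delta\tau$ vanishes whenever one of its
arguments lies in $K$, we find successively that
\begin{align*}
\tau(kx,y)&=\tau(x,y),\\
\tau(x,ky)&=\tau(x,y)+\tau(x,k),\\
\tau(xy,k)&=\tau(y,k)+\tau(x,yky^{-1}).
\end{align*}
It follows that $\eta(g)=\tau(s(g),-)$ is a character of $K^{ab}$, and that
$\lambda(g)=g\cdot\eta(g)$ is a $1$-cocycle with values in the dual of the $G$-module $K^{ab}$.
Define $f$ by $s(g)s(h)=f(g,h)s(g+h)$. Evaluating $\delta\tau$ on $(s(g),s(h),s(l))$, we obtain
\[ \omega(g,h,l)=\eta(g)(f(h,l))+\delta(s^*\tau)(g,h,l). \]
The first term on the right is the cup product of $\lambda$ with the image of $f$ in $K^{ab}$.
Hence $|K|\geq\ecup(\alpha)$ in this case, and the proposition is proved.

\section{The trilinear map and the Koszul index}

Let $\omega$ be a cocycle representing $\alpha$. For elements $g_1,g_2,g_3$ of $G$, and for an
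element $g$ of order $m$, we set
\begin{align}
\label{phi}
\varphi_\alpha(g_1,g_2,g_3)&=\sum_{\sigma\in\Sigma_3}\mathrm{sgn}(\sigma)\,
\omega(g_{\sigma(1)},g_{\sigma(2)},g_{\sigma(3)}),\\
\label{q}
q_\alpha(g)&=\sum_{i=0}^{m-1}\omega(g,ig,g).
\end{align}
These are the values of $\omega$ on cycles of the bar complex. They therefore depend only on
$\alpha$, and vanish on any subgroup on which $\alpha$ does. The map $\varphi_\alpha$ is trilinear
and alternating (see \cite{breen} \S 4).

\medskip
Let $\beta:\wh G\to H^2(G,\Z)$ be the Bockstein isomorphism. For two characters $\chi,\chi'$ we
write $\chi\cdot\chi'=\chi\cup\beta\chi'$. This product is symmetric, since it corresponds to
$\beta\chi\cup\beta\chi'$ under the isomorphism $H^3(G,\T)\simeq H^4(G,\Z)$. It is represented by
the cocycle
\[ \chi(g_1)\,\bigl(\tilde\chi'(g_2)+\tilde\chi'(g_3)-\tilde\chi'(g_2+g_3)\bigr), \]
where $\tilde\chi':G\to\Q$ lifts $\chi'$. Its trilinear map is therefore zero. If $g$ has order
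$m$, and if $\chi(g)=X/m$ and $\chi'(g)=X'/m$, the same formula shows that
\begin{equation}
\label{qprod}
q_{\chi\cdot\chi'}(g)=XX'/m.
\end{equation}
The description of $H^3(G,\T)$ which results from \cite{eml} (see \cite{breen} \S 1) takes for a
finite group the form of a natural exact sequence
\begin{equation}
\label{h3}
0\la \mathrm{Sym}^2\wh G\la H^3(G,\T)\stackrel{\varphi}{\la}\mathrm{Hom}(\Lambda^3G,\T)\la 0.
\end{equation}
This is easily checked on a decomposition $G=\bigoplus\Z/n_i$. The first arrow is injective by the
K\"unneth theorem, and the second is surjective because every trilinear map is a cocycle. Finally,
the middle group has order
$\prod_i n_i\,\prod_{i<j}(n_i,n_j)\,\prod_{i<j<k}(n_i,n_j,n_k)$, which is the product of the orders
of the other two.

\medskip
We now fix a subgroup $H$, with projection $\pi:G\to Q=G/H$, and we write
$m^{-1}H=\{g\in G: mg\in H\}$. The Koszul differential $\kappa$ is the antiderivation of
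$\Lambda^*G\otimes\mathrm{Sym}^*Q$ which sends $g\in G$ to $\pi g$ and vanishes on $Q$. In
particular
\[ \kappa(x\wedge y\wedge z)=(y\wedge z)\otimes\pi x-(x\wedge z)\otimes\pi y
+(x\wedge y)\otimes\pi z. \]

\begin{lemma}
\label{lem:koszul}
The kernel of $\kappa:\Lambda^3G\to\Lambda^2G\otimes Q$ is generated by the elements
$m\,x\wedge y\wedge z$, with $m\geq 1$ and $x,y,z\in m^{-1}H$.
\end{lemma}

\pf These elements clearly lie in the kernel. Let us write $G$ as the quotient of a free abelian
group $L$ of finite rank, with basis $(g_k)$, by the elements $l_k=n_kg_k$. We first prove the
assertion for the composite map $\pi:L\to Q$. Choose a second basis $(b_i)$ of $L$ for which
$\ker\pi$ is generated by elements $a_ib_i$, with $a_{i+1}$ dividing $a_i$. The elements
$b_i\wedge b_j\wedge b_k$ with $i<j<k$ are sent by $\kappa$ to distinct direct summands of
$\Lambda^2L\otimes Q$, and the image of $b_i\wedge b_j\wedge b_k$ has order $a_i$. The kernel is
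thus generated by the $a_i\,b_i\wedge b_j\wedge b_k$, which are of the required form.

It remains to lift every element of the kernel for $G$ to the kernel for $L$. Let
$\xi\in\Lambda^3L$ be an arbitrary lift, so that $\kappa\xi=\sum l_k\wedge\sigma_k$ with
$\sigma_k\in L\otimes Q$. Since $\kappa^2=0$ and $\kappa l_k=0$, we have
$\sum g_k\otimes n_k\kappa\sigma_k=0$, and therefore $n_k\kappa\sigma_k=0$ for each $k$. Now the
sequence
\[ \Lambda^2L\stackrel{\kappa}{\la}L\otimes Q\stackrel{\kappa}{\la}\mathrm{Sym}^2Q\la 0 \]
is exact, and its second arrow has the additive section
$\pi b_i\,\pi b_j\mapsto b_i\otimes\pi b_j$ ($i\leq j$). We may therefore write
$\sigma_k=\sigma'_k+\kappa\eta_k$, with $\eta_k\in\Lambda^2L$ and $n_k\sigma'_k=0$. Then
$l_k\wedge\sigma'_k=0$, so that $\xi+\sum l_k\wedge\eta_k$ is a lift which is killed by $\kappa$.
This proves the lemma.

\medskip
The following criterion is due to Deng (\cite{deng} theorem 4.11) when condition (\ref{crit}) is
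replaced by the vanishing of $\varphi_\alpha$ on $\ker\kappa$. Lemma \ref{lem:koszul} makes it
explicit.

\begin{proposition}
\label{pr:crit}
The class $\alpha$ is of the form $\pi\cup f$, with $f\in H^2(G,\wh Q)$, if and only if it vanishes
on $H$ and
\begin{equation}
\label{crit}
m\,\varphi_\alpha(x,y,z)=0\qquad\mbox{for all } m\geq 1 \mbox{ and all } x,y,z\in m^{-1}H.
\end{equation}
\end{proposition}

\pf If $\alpha=\pi\cup f$, then $m\alpha=(m\pi)\cup f$ vanishes on $m^{-1}H$, so that both
conditions are necessary. Conversely, (\ref{crit}) and lemma \ref{lem:koszul} imply that
$\varphi_\alpha=b\circ\kappa$ for some character $b$ of $\Lambda^2G\otimes Q$. We view $b$ as an
alternating map $G\times G\to\wh Q$. By using a basis of $G$, we may write
$b(x,y)=u(x,y)-u(y,x)$ with $u$ bilinear. The class $\alpha-\pi\cup u$ then has trivial trilinear
map, and vanishes on $H$. By (\ref{h3}) it lies in the kernel of
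$\mathrm{Sym}^2\wh G\to\mathrm{Sym}^2\wh H$. It is therefore a sum $\sum\chi_i\cdot\chi'_i$ with
$\chi_i\in\wh Q$, and this is the cup product of $\pi$ with $\sum\chi_i\otimes\beta\chi'_i$.

\section{Covers in two stages}

Covers $G'\to G$ with $G'$ abelian were used in \cite{hlyy} to kill the classes whose trilinear map
is zero. They kill no others, but they may serve as a first stage.

\begin{lemma}
\label{lem:two}
Let $G'\to G$ be a surjection of finite abelian groups with kernel $C$. Suppose that the pullback
$\alpha'$ of $\alpha$ is equal to $\pi\cup f$, for a homomorphism $\pi$ from $G'$ to a finite
abelian group $Q'$ and a class $f\in H^2(G',\wh{Q'})$. Then $\alpha$ is killed by a cover of $G$
whose kernel has order $|C|\,|Q'|$. This kernel is abelian if $C$ is cyclic, or if $C\subset mG'$
for an integer $m$ such that $m^2Q'=0$.
\end{lemma}

\pf The central extension $E$ of $G'$ defined by $f$ kills $\alpha'$. The kernel of $E\to G$ is a
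central extension of $C$ by $\wh{Q'}$. Its commutator is the restriction to $C$ of an alternating
bilinear map $G'\times G'\to\wh{Q'}$, and so vanishes in both of the stated cases.

\medskip
The lemma applies in particular, with $|Q'|=\prod a_i$, when $\alpha'=\sum\lambda_i\cup f_i$ for
characters $\lambda_i$ killed by $a_i$ and classes $f_i\in H^2(G',\Z/a_i)$.

\begin{theorem}
\label{th:five}
For every finite abelian group $G$ and every $\alpha\in H^3(G,\T)$, one has
$\efin(\alpha)\leq\crk(\alpha)^5$.
\end{theorem}

\pf Let $\alpha$ vanish on $H$, and write $Q=G/H=\bigoplus\Z/a_i$. We set
$Q'=\bigoplus\Z/a_i^3$ and $G'=G\times_QQ'$. The kernel of $G'\to G$ has order $|Q|^2$. That of
$G'\to Q'$ is a copy of $H$, on which $\alpha'$ vanishes. By proposition \ref{pr:crit} and lemma
\ref{lem:two}, it suffices to verify (\ref{crit}) for this subgroup of $G'$.

Given $m$, let $m_0$ be the largest integer whose cube divides $m$. An element of $\Z/p^{3b}$ which
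is killed by $p^j$ has an image in $\Z/p^b$ which is either zero, or of order $p^c$ with $c\leq b$
and $c\leq j-2b$. In the latter case $3c\leq j$. It follows that an element of $Q'$ killed by $m$
has an image in $Q$ killed by $m_0$. Suppose now that $x,y,z\in G$ are the images of elements of
the subgroup $m^{-1}H$ of $G'$. Then $m_0x$, $m_0y$ and $m_0z$ lie in $H$, so that
$m_0^3\varphi_\alpha(x,y,z)=0$. This implies (\ref{crit}).

\section{A class on a group of rank four}
\label{sec:four}

Let $p$ be any prime. We choose an integer $n\geq 1$ and an odd integer $w\geq 2n+1$, and we set
\[ N=n+w+1,\qquad G=(\Z/p^N)^3\times\Z/p^n. \]
The coordinates on $G$ will be denoted by $x_1,x_2,x_3,y$, and the corresponding basis by
$b_1,\dots,b_4$. Consider the characters
\[ \psi_i=x_i/p^N,\qquad \chi=p\psi_1+y/p^n \]
and the class
\begin{equation}
\label{alpha4}
\alpha=\psi_1\cup x_2\cup x_3+\chi\cdot\chi+p^w\,\psi_2\cdot\psi_2 .
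\end{equation}
Since $\varphi_\alpha(b_1,b_2,b_3)=1/p^N$, this class has order $p^N$.

\begin{theorem}
\label{th:four}
The class (\ref{alpha4}) satisfies
\[ \crk(\alpha)=p^{N+n},\qquad \eab(\alpha)\leq p^{N+n+2},\qquad \Kos(\alpha)=p^{N+2n+1}. \]
In particular $\efin(\alpha)<\Kos(\alpha)$ whenever $n\geq 2$.
\end{theorem}

\pf We begin with the three upper bounds. The character $\mu=p^w\psi_2=x_2/p^{n+1}$ has order
$p^{n+1}$, and
\[ \alpha=\psi_1\cup(x_2\cup x_3+p\,\beta\chi)+(y/p^n)\cup\beta\chi+\mu\cup\beta\psi_2 . \]
Hence $\Kos(\alpha)\leq p^N\,p^n\,p^{n+1}$.

Now let $G'=(\Z/p^N)^3\times\Z/p^{n+1}$, so that the kernel $C$ of $G'\to G$ has order $p$. On $G'$
we have $\chi=p\lambda$, where
\[ \lambda=\psi_1+y/p^{n+1} \]
is a character of order $p^N$. Since $y\cup x_2=-x_2\cup y$ in $H^2(G',\Z/p^{n+1})$, we also have
\[ \psi_1\cup x_2\cup x_3=\lambda\cup x_2\cup x_3+\mu\cup y\cup x_3 . \]
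The pullback of $\alpha$ to $G'$ is therefore
\begin{equation}
\label{pull}
\alpha'=\lambda\cup(x_2\cup x_3+p\,\beta\chi)+\mu\cup(y\cup x_3+\beta\psi_2).
\end{equation}
Lemma \ref{lem:two} now gives $\eab(\alpha)\leq p\cdot p^N\,p^{n+1}$. By (\ref{pull}), $\alpha'$
also vanishes on $\ker\lambda\cap\ker\mu$, which has index $p^{N+n+1}$ in $G'$. As $\lambda$ is
injective on $C$, this subgroup maps isomorphically onto a subgroup of index $p^{N+n}$ of $G$.
Hence $\crk(\alpha)\leq p^{N+n}$.

\medskip
The lower bounds will follow from the next lemma. Indeed, if $\alpha=\pi\cup f$ for a projection
$\pi:G\to G/H$, then $\alpha$ vanishes on $H$, and $p^{N-1}\pi\neq 0$ since $p^{N-1}\alpha\neq 0$.
By the lemma, this forces $[G:H]\geq p^{N+2n+1}$.

\begin{lemma}
\label{lem:sub}
Let $H$ be a subgroup of $G$ on which $\alpha$ vanishes. Then $[G:H]\geq p^{N+n}$. If
$[G:H]\leq p^{N+2n}$, then $H$ contains $p^{N-1}G$.
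\end{lemma}

\pf Let $h\in H$ have order $m=p^j>1$. We claim that:
\begin{enumerate}
\item[(a)] if $x_1(h)$ has order $m$, then $j\leq n+1$;
\item[(b)] if $x_2(h)$ has order $m$, then $j\leq w$;
\item[(c)] if $j=1$, then $y(h)=0$.
\end{enumerate}
Choose integers $X,Y$ with $\chi(h)=X/m$ and $\psi_2(h)=Y/m$. By (\ref{q}) and (\ref{qprod}), the
relation $q_\alpha(h)=0$ reads
\begin{equation}
\label{qh}
\binom{m}{2}\frac{x_1(h)\,x_2(h)\,x_3(h)}{p^N}+\frac{X^2+p^wY^2}{m}=0\quad\mbox{in }\T.
\end{equation}
Each $x_i(h)$ is killed by $m$. The first term of (\ref{qh}) therefore has order at most $2$, and
it vanishes unless $p=2$ and all three $x_i(h)$ are odd. In that exceptional case, $j=N$ and
$x_1(h)$ has order $m$.

Suppose that $x_1(h)$ has order $m$ and that $j\geq n+2$. Then $\chi(h)$ has order $p^{j-1}$, so
that the $p$-adic valuation of $X$ is $1$. Since $w\geq 3$, the second term of (\ref{qh}) has order
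$p^{j-2}$. This order is greater than $1$, and it is greater than $2$ when $j=N$, because
$N\geq 5$. This contradicts (\ref{qh}), and proves (a). It follows that the exceptional case does
not occur, so that
\[ X^2+p^wY^2\equiv 0 \pmod m . \]
If $Y$ is prime to $p$, the two terms on the left have different valuations, as $w$ is odd. Their
sum then has valuation at most $w$, which proves (b). If $j=1$, the congruence gives $\chi(h)=0$.
Since $p\psi_1(h)=0$, this proves (c).

\medskip
Let $H_2$ be the subgroup of $H$ on which $x_3=0$, and $H_1$ that on which $x_2=x_3=0$. Then
$|H|=|H_1|\,|x_2(H_2)|\,|x_3(H)|$. By (c), $x_1$ is injective on $H_1$, so that $H_1$ is cyclic,
and (a) bounds its order. Since the order of an element is that of one of its coordinates, (a) and
(b) also show that $H_2$ is killed by $p^w$. We thus have
\begin{equation}
\label{three}
|H_1|\leq p^{n+1},\qquad |x_2(H_2)|\leq p^w,\qquad |x_3(H)|\leq p^N.
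\end{equation}
Hence $|H|\leq p^{2N}$, which is the first assertion.

If $[G:H]\leq p^{N+2n}$, each of the inequalities (\ref{three}) is an equality up to a factor of at
most $p^n$, so that
\[ |H_1|\geq p,\qquad |x_2(H_2)|\geq p^{w-n}\geq p^{n+1},\qquad |x_3(H)|\geq p^{w+1}. \]
The first of these, together with (c), shows that $p^{N-1}b_1\in H$. By the second, there is an
$h\in H_2$ for which $x_2(h)$ has order $p^j\geq p^{n+1}$. By (a) this is also the order of $h$.
Hence $p^{j-1}h=p^{N-1}(ab_1+ub_2)$ with $u$ prime to $p$, and $p^{N-1}b_2\in H$. By the third,
there is an $h\in H$ of order $p^j>p^w$. By (a) and (b), all its coordinates other than $x_3(h)$
have smaller order, so that $p^{j-1}h$ is a non-zero multiple of $p^{N-1}b_3$. This completes the
proof of the lemma, and of theorem \ref{th:four}.

\begin{remark}
{\rm The first case in which (\ref{question}) is seen to fail is $n=2$, $w=5$. The group is then
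$(\Z/p^8)^3\times\Z/p^2$, and $\alpha$ is killed by a cover with abelian kernel of order $p^{12}$.
A central kernel must have order at least $p^{13}$.}
\end{remark}

\section{Twisted cup products}

In order to find the exact value of $\efin$ for the class (\ref{alpha4}), we must also consider cup
products with non-trivial coefficients. As in \cite{deng} \S 1.6, we do so by means of a finite
ring.

\medskip
Let $G$ be a $p$-group, and let $\alpha=\lambda\cup f$ for a $1$-cocycle $\lambda:G\to M$. We may
assume that $M$ is a $p$-group, since its other primary components have no cohomology in positive
degrees. The cocycle $\lambda$ defines a $G$-linear map $[g]-1\mapsto\lambda(g)$ from the
augmentation ideal $I$ of $\Z[G]$ to $M$. Its image $R$ is the quotient of $I$ by an ideal, and so
is a commutative ring without unit. This ring is nilpotent, because $G$ acts unipotently on $M$.
It has the following two properties.
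\begin{enumerate}
\item The map $g\mapsto 1+\lambda(g)$ is a homomorphism from $G$ to the multiplicative group $1+R$.
Its kernel has index at most $|R|$. The class $\alpha$ vanishes on this kernel, since $\lambda$
does.
\item Suppose that an integer $c$ and an element $r_0\in R$ satisfy $r_0r=cr$ for all $r\in R$.
Then $c\lambda(g)=g\cdot r_0-r_0$ is a coboundary, so that $c\alpha=0$.
\end{enumerate}

\begin{theorem}
\label{th:twisted}
With the notation of \S \ref{sec:four}, assume that $w\geq 5n+1$. Then the class (\ref{alpha4})
satisfies
\[ \efin(\alpha)=\eab(\alpha)=p^{N+n+2},\qquad \ecup(\alpha)=\Kos(\alpha)=p^{N+2n+1}. \]
\end{theorem}

\pf It suffices to prove that $\ecup(\alpha)\geq p^{N+2n+1}$. The other assertions then follow
from (\ref{chain}), proposition \ref{pr:dicho} and theorem \ref{th:four}. Suppose on the contrary
that $\alpha=\lambda\cup f$ with $|R|\leq p^{N+2n}$. Since $p^{N-1}\alpha\neq 0$, some value
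$t=\lambda(g)$ has additive order $p^{N+a}$ with $a\geq 0$. On the other hand, property 1 and lemma
\ref{lem:sub} show that
\begin{equation}
\label{power}
(1+t)^{p^{N-1}}=1.
\end{equation}

The index $s$ of $\Z t$ in $R$ divides $p^{2n-a}$. Write $st^2=ct$ with $c\in\Z$. For any $r\in R$
there is an integer $b$ with $sr=bt$, and then
\[ (s^2t)\,r=b\,st^2=bc\,t=cs\,r. \]
By property 2, $p^N$ divides $cs$. It follows that $p^as^2t^2=p^acs\,t=0$, so that $t^2$ is killed
by $p^{4n}$.

Consider the ideals $J_i=\Z t^i+Rt^i$ for $i\geq 2$. As $J_2$ is killed by $p^{4n}$, we have
$|J_2|\leq s\,|J_2\cap\Z t|\leq p^{6n}$. Since $t$ is nilpotent, $J_{i+1}=tJ_i$ is strictly smaller
than $J_i$ unless $J_i=0$. Thus $t^i$ is zero for $i\geq 6n+2$, and is killed by $p^{6n+2-i}$ for
$2\leq i<6n+2$. For these $i$, the $p$-adic valuation of $\binom{p^{N-1}}{i}$ is
\[ N-1-v_p(i)\;\geq\; N-i\;\geq\; 6n+2-i. \]
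The binomial formula therefore gives $(1+t)^{p^{N-1}}=1+p^{N-1}t$. As $p^{N-1}t\neq 0$, this
contradicts (\ref{power}), and the theorem is proved.

\begin{remark}
{\rm Let $n\geq 2$ in theorem \ref{th:twisted}, and let $E$ be a smallest cover which kills
$\alpha$. By the proof of proposition \ref{pr:dicho}, every cochain $\tau$ which trivializes
$\alpha$ on $E$ restricts to a non-zero class in $H^2(K,\T)$. In the construction of \cite{www},
the boundary gauge theory with the smallest gauge group thus necessarily has a non-trivial
Dijkgraaf--Witten twist.}
\end{remark}

\section{The size of the gap in higher rank}

In \S \ref{sec:four}, a central cover was obliged to treat separately the two terms of the
character $\chi$. We now construct characters with three terms, almost all of which must be
separated.

\begin{theorem}
\label{th:cube}
Let $p$ be a prime, and let $s,t,N$ be positive integers with $(t-1)(t-2)>6s$ and $N\geq 20$. There
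exist a finite abelian $p$-group $G$ and a class $\alpha\in H^3(G,\T)$ such that
\[ \eab(\alpha)\leq p^{s(N+14)},\qquad \Kos(\alpha)\geq p^{(3s-2t)N-23s}. \]
In particular, for every $\varepsilon>0$ there is a non-zero class on an abelian $p$-group for
which $\Kos(\alpha)\geq\eab(\alpha)^{3-\varepsilon}$.
\end{theorem}

\pf The last assertion follows from the first, by choosing $t/s$ small and then $N$ large.

\medskip
We will need two trilinear forms. Let $V=\Z^s$. There are at most $p^{st}$ subspaces of dimension
$t$ in $V/pV$. The proportion of the alternating trilinear forms on $V/pV$ which vanish on a given
one is $p^{-\binom t3}$. Since $\binom t3>st$, there is a form which vanishes on none of
them\footnote{This kind of count is familiar from the work of Ol'shanskii \cite{olsh} on abelian
subgroups of $p$-groups.}. Lifting its coefficients to integers $\theta_{abc}$, we define on $V$
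the form
\[ \vartheta(v,v',v'')=\sum_{a<b<c}\theta_{abc}\,v_av'_bv''_c , \]
and we denote by $\theta$ its antisymmetrization.

The second form is the symmetric trilinear form on $\Z^3$ whose non-zero coefficients are, up to a
permutation of the indices,
\[ B_{000}=1,\quad B_{011}=-1,\quad B_{111}=-2,\quad B_{122}=1,\quad B_{222}=1. \]
The associated cubic form is $(X+Y)^2(X-2Y)+Z^2(3Y+Z)$. It vanishes on the plane $X+Y+Z=0$, and by
polarization so does the trilinear form $B$.

\medskip
Now let
\[ G_0=V/p^NV\oplus V/p^{N-4}V\oplus V/p^{N-10}V. \]
For $g=(x,y,z)\in V^3$, we set $g_0=x$, $g_1=p^2y$, $g_2=p^4z$, and
\begin{equation}
\label{omega0}
\omega(g,g',g'')=p^{-N}\sum_{i,j,k}B_{ijk}\,\vartheta(g_i,g'_j,g''_k)\in\T .
\end{equation}
Every term of the sum which involves a coordinate $y$ carries a factor $p^4$, and every term which
involves a coordinate $z$ carries a factor $p^{10}$. Hence $\omega$ is a well-defined trilinear map
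on $G_0$, and so a $3$-cocycle. As $B$ is symmetric, the map (\ref{phi}) associated to $\omega$ is
obtained by replacing $\vartheta$ with $\theta$ in (\ref{omega0}). The sum $\ell(g)=g_0+g_1+g_2$ is
well defined on $G_0$ modulo $p^{N-6}$. We denote its components by $\ell_1,\dots,\ell_s$.

Put $D=3sN$. For $1\leq a\leq s$, let $P_a$ be a copy of $(\Z/p^{N-6})^{2D}$, with coordinates
$u_{ab},v_{ab}$ ($1\leq b\leq D$). We define
\[ G=G_0\times P_1\times\dots\times P_s,\qquad
\alpha=[\omega]+\sum_a(\ell_a/p^{N-6})\cup\Omega_a,\qquad \Omega_a=\sum_b u_{ab}\cup v_{ab}. \]

\medskip
Let us first bound $\eab(\alpha)$. Let $G'$ be obtained from $G$ by replacing $G_0$ with
$G'_0=(V/p^NV)^3$. The kernel of $G'\to G$ has order $p^{14s}$, and lies in $p^{N-10}G'$. On $G'_0$
the map $\ell$ is defined modulo $p^N$, and $(\ell,y,z)$ is a system of coordinates. Each element
of $\ker\ell$ lifts to an element of $V^3$ with $g_0+g_1+g_2=0$. By the choice of $B$, the form
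$\omega$ therefore vanishes on $\ker\ell$. In these coordinates it is thus a sum of monomials, each
of which has some $\ell_a$ as a factor. The class of such a monomial is a cup product of three
classes of degree one, which may be reordered up to sign. Furthermore
$(\ell_a/p^{N-6})\cup\Omega_a=(\ell_a/p^N)\cup p^6\Omega_a$, where $p^6$ stands for the injection
$\Z/p^{N-6}\to\Z/p^N$. It follows that
\[ \alpha'=\sum_a(\ell_a/p^N)\cup f_a,\qquad f_a\in H^2(G',\Z/p^N). \]
Since $2(N-10)\geq N$, lemma \ref{lem:two} yields a cover with abelian kernel of order
$p^{14s+sN}$.

\medskip
We turn to the Koszul index. Suppose that $\alpha=\pi\cup f$ for a projection $\pi:G\to G/H$, so
that (\ref{crit}) holds. We may assume that $[G:H]<p^D$, for otherwise there is nothing to prove.
The image of $H\cap P_a$ in $P_a/pP_a$ then has dimension greater than $D$. Hence there are
elements $k,k'\in H\cap P_a$ on which the symplectic form $\sum_b u_{ab}\wedge v_{ab}$ takes a
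value $d$ prime to $p$. For any $h$ in $H_0=H\cap G_0$ we have
$0=\varphi_\alpha(h,k,k')=d\,\ell_a(h)/p^{N-6}$. This shows that
\begin{equation}
\label{forced}
\ell(h)\equiv 0\pmod{p^{N-6}}\qquad\mbox{for all } h\in H_0.
\end{equation}

An element $h$ of $H_0$ which is killed by $p^4$ has the form
$(p^{N-4}\xi,\,p^{N-8}\eta,\,p^{N-14}\zeta)$ with $\xi,\eta,\zeta\in V$. By (\ref{forced}), $\zeta$
is divisible by $p^4$, so that
\begin{equation}
\label{shape}
h=p^{N-8}\,(p^4\xi,\eta,0),\qquad p^3h=(p^{N-1}\xi,\,p^{N-5}\eta,\,0).
\end{equation}
The elements $p^3h$ form a vector space $S$ over $\Z/p$, whose dimension is the number of cyclic
factors of $H_0$ of order at least $p^4$. We identify $S$, by means of $(\xi,\eta)$, with a subspace
of $V/pV\oplus V/pV$.

Apply (\ref{crit}), with $m=p^{N-8}$, to three elements $(p^4\xi,\eta,0)$ as in (\ref{shape}). In
the sum (\ref{omega0}), all terms other than that of $B_{111}$ are then divisible by $p^8$. We
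obtain $2\theta(\eta,\eta',\eta'')\equiv 0\pmod{p^2}$. Whether or not $p=2$, it follows that
$\theta$ vanishes modulo $p$ on the second projection of $S$. The kernel of this projection
consists of elements $p^{N-1}(\xi,0,0)$ of $H$. Condition (\ref{crit}), with $m=p^{N-1}$, shows
that $\theta$ also vanishes modulo $p$ on this kernel. By the choice of $\theta$, we conclude that
$\dim S<2t$.

The group $H_0$ has at most $3s$ cyclic factors, all of order at most $p^N$, and fewer than $2t$ of
them have order greater than $p^3$. Hence $|H_0|\leq p^{2tN+9s}$. Since $|G_0|=p^{s(3N-14)}$, we
finally obtain
\[ [G:H]\;\geq\;[G_0:H_0]\;\geq\; p^{(3s-2t)N-23s}, \]
and the theorem is proved.

\end{document}
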